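# A short proof of Puhalskii's theorem on long-term investment optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhalskii found the optimal decay rates of the probabilities of beating a benchmark, and of falling short of it, in a nonlinear diffusion factor model. We give a short proof that uses no minimax theorem, saddle point or optimal invariant density. It rests on one completion of squares and a penalised Bellman equation, and it removes one hypothesis. We also show that, in one endpoint case, the portfolio prescribed in the original statement can fail to be optimal. We replace it by a portfolio that attains the stated rate.

## 1. The theorem

### The model

Let $W$ be a $k$-dimensional Wiener process on a filtered probability space. The factor $X\in\mathbb R^l$ and the benchmark $Y$ satisfy
$$dX=\theta(X)\,dt+\sigma(X)\,dW,\qquad dY/Y=\alpha(X)\,dt+\beta(X)\cdot dW .$$
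There is a safe asset with rate $r(X)$. There are $n$ risky assets, with vector of mean returns $a(X)$ and $n\times k$ volatility matrix $b(X)$. The letters $c,C$ denote positive constants that may change from line to line. We assume:

* **(A1)** All coefficients are $C^1$ with bounded derivatives, and $b,\sigma,\beta$ are bounded. The matrices $bb^\top$ and $A=\sigma\sigma^\top$ are uniformly positive definite.
* **(A2)** $\theta(x)\cdot x\le C-c|x|^2$, and $\mathbf Ee^{\gamma|X_0|^2}<\infty$ for some $\gamma>0$.
* **(A3)** There is a bounded Borel map $\nu:\mathbb R^l\to\mathbb R^k$ with $b\nu=0$, $\sigma\nu=0$ and $\beta\cdot\nu=-1$.

These follow from the assumptions of [P]. In particular, condition (N) of [P] gives (A3) with $\nu=-Q_2\beta/|Q_2\beta|^2$, where $Q_2$ is the orthogonal projection onto $\ker b\cap\ker\sigma$.

A *portfolio* is a progressively measurable $\mathbb R^n$-valued process $\pi$ with $\int_0^t|\pi_s|^2ds<\infty$ a.s. for all $t$. A function $u(x)$ also stands for the portfolio $u(X_t)$. Let $Z$ be the wealth, with $Z_0=Y_0=1$, and let $L^\pi_t=t^{-1}\ln(Z_t/Y_t)$. Then
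$$tL_t^\pi=\int_0^tM(\pi_s,X_s)\,ds+\int_0^tN(\pi_s,X_s)\cdot dW_s,\tag{1}$$
where
$$M(u,x)=u\cdot(a-r\mathbf 1)-\tfrac12|b^\top u|^2+r-\alpha+\tfrac12|\beta|^2,\qquad N(u,x)=b^\top u-\beta .$$

For $f\in C^2(\mathbb R^l)$ put $\mathcal Lf=\theta\cdot\nabla f+\frac12\operatorname{tr}(A\nabla^2f)$, and define the function of $x$
$$\overline H(\lambda,f,u)=\mathcal Lf+\lambda M(u,x)+\tfrac12|\lambda N(u,x)+\sigma^\top\nabla f|^2 .$$
For $\lambda<1$ put
$$u_{\lambda,f}=\frac{(bb^\top)^{-1}(a-r\mathbf 1-\lambda b\beta+b\sigma^\top\nabla f)}{1-\lambda},\qquad H(\lambda,f)=\overline H(\lambda,f,u_{\lambda,f}).$$
Thus $H=\max_u\overline H$ for $0\le\lambda<1$, and $H=\min_u\overline H$ for $\lambda\le0$. Let
$$F(\lambda)=\inf_{f\in C^2}\sup_xH(\lambda,f)\quad(\lambda<1),\qquad F(1)=F(1-),\qquad F(\lambda)=\infty\quad(\lambda>1).$$
Let $J_q$, $J^{\rm o}_q$ and $J^{\rm s}_q$ be the suprema of $\lambda q-F(\lambda)$ over $\mathbb R$, $[0,1]$ and $(-\infty,0]$ respectively. For events $E_t$ write
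$$\underline R(E_t)=\liminf_{t\to\infty}\tfrac1t\ln\mathbf P(E_t),\qquad \overline R(E_t)=\limsup_{t\to\infty}\tfrac1t\ln\mathbf P(E_t).$$

### Statement

Fix $q\in\mathbb R$ and let $\hat\lambda$ be any maximiser of $\lambda q-F(\lambda)$. If $\hat\lambda<1$, let $\hat f\in C^2$ be any solution of the Bellman equation $H(\hat\lambda,\hat f)\equiv F(\hat\lambda)$, and put
$$\hat u=u_{\hat\lambda,\hat f},\qquad \hat u^\rho=\hat u\,\mathbf 1_{\{|x|\le\rho\}} .$$
We prove that $\hat\lambda$ and $\hat f$ exist in Proposition 5.

**Theorem 1.**

**(a)** Every portfolio satisfies $\underline R(L^\pi_t<q)\ge-J_q^{\rm s}$.

**(b)** If $X_0$ is bounded, every portfolio satisfies $\overline R(L^\pi_t\ge q)\le-J_q^{\rm o}$.

**(c)** If $\hat\lambda<1$, then $\underline R(L^{\hat u}_t>q)\ge-J_q^{\rm o}$.

**(d)** If $\hat\lambda<0$ and
$$\limsup_{\rho\to\infty}\ \inf_{f\in C^2}\sup_x\overline H(\hat\lambda,f,\hat u^\rho)\le F(\hat\lambda),\tag{2}$$
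then $\limsup_{\rho\to\infty}\overline R(L^{\hat u^\rho}_t\le q)\le-J_q^{\rm s}$. If $\hat\lambda\ge0$, then $J^{\rm s}_q=0$, so this bound holds for all portfolios.

This is Theorem 2.1 of [P], with two differences. First, in (b), [P] also assumes that the solutions of the Bellman equation are bounded below by affine functions. Second, [P] also asserts (c) when $\hat\lambda=1$, for a separately defined portfolio. That assertion is false, and the next theorem repairs it.

**Theorem 2.**

**(i)** There is a model satisfying all assumptions of [P] in which $\hat\lambda=1$ and the portfolio prescribed in [P] violates the bound in (c).

**(ii)** Under (A1)–(A3) there is a single portfolio $\pi^*$ such that $\underline R(L_t^{\pi^*}>q)\ge-J^{\rm o}_q$ for every $q\in\mathbb R$.

So the rates in [P] are correct in every case. The portfolio $\pi^*$ depends on the past of the market. We do not decide whether, when $\hat\lambda=1$, an optimal portfolio of the form $u(X_t)$ always exists.

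### Earlier work and what is new

Pham [Ph] treated outperformance in a one-dimensional linear model. Hata, Nagai and Sheu [HNS] and Nagai [N] treated shortfall by dynamic programming. Puhalskii and Stutzer [PS] proved the shortfall bounds for the present model.

The only proof of the full theorem that I know is the one in [P], which extends [PS]. It constructs an exactly optimal change of measure from a saddle point. This takes seven preliminary lemmas, which use an infinite-dimensional minimax theorem, regularity theory for measures, weighted Sobolev spaces, differentiability of value functions, and the existence theory of Kaise and Sheu [KS]. The lower bound then splits into three cases, one of which uses a large deviation principle for two-scale diffusions.

We use only *nearly* optimal changes of measure, and need none of those results. Two observations make this possible.

1. Add the penalty $\varepsilon|x|^4$ to the Bellman equation. Then minus its solution is a Lyapunov function for the associated tilted diffusion. This gives ergodicity and duality together.
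2. The duality gap of a tilt bounds the growth that $\hat u$ loses under that tilt. So the fixed portfolio $\hat u$ does well under every nearly optimal tilt, even if $\hat\lambda$ lies at the edge of the domain of $F$.

Several ingredients are borrowed. The exponential supermartingale, and the comparison with the log-optimal portfolio under a tilted measure, are as in [P, PS]. Coercive costs and vanishing discount are standard in ergodic control [ABG, I]. The gradient bound is Bernstein's argument, as in [KS, Lemma 2.4], and we prove it in full. Lemma 3 is the easy half of the Donsker–Varadhan variational formula. Mixing portfolios is Cover's idea [C].

## 2. Standard tools and one identity

Besides basic stochastic calculus and convexity on the real line, we use three standard facts.

**(M)** Let $\xi$ be a continuous local martingale with $\xi_0=0$, and let $\delta,s>0$. The exponential supermartingale gives
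$$\mathbf P(\xi_t-\delta\langle\xi\rangle_t\ge s)\le e^{-2\delta s}.$$
Hence $\xi_t/t\to0$ in probability whenever $\langle\xi\rangle_t/t$ is bounded in probability. This remains true if $\xi$ and the measure depend on $t$.

**(E)** Call a locally bounded Borel map $h:\mathbb R^l\to\mathbb R^k$ *stable* if $\mathcal L^h=\mathcal L+(\sigma h)\cdot\nabla$ has a Lyapunov function. This means a function $U\in C^2$ that tends to $+\infty$ at infinity and satisfies $\mathcal L^hU\le-1$ outside a ball.

For stable $h$, the diffusion generated by $\mathcal L^h$ is unique in law, does not explode, and has an invariant probability $m_h$. From any initial law, the law of $X_t$ tends to $m_h$ in total variation. Moreover $t^{-1}\int_0^t\phi(X_s)ds\to\int\phi\,dm_h$ a.s. for every locally bounded Borel $\phi$ with $\phi^+\in L^1(m_h)$. See [SV, Chs. 7, 10], [K, Chs. 3, 4] and [MT].

**(D)** On a closed ball, consider a uniformly elliptic equation $\frac12\operatorname{tr}(A\nabla^2w)+\Psi(x,\nabla w)=\delta w$ with smooth coefficients and $|\Psi(x,p)|\le C(1+|p|^2)$. Suppose a smooth subsolution lies below a smooth supersolution. Then there is a smooth solution between them that equals the subsolution on the boundary [AC]. We also use the linear interior $W^{2,p}$ and Schauder estimates [GT, Chs. 6, 9].

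### The identity

Let $\Pi=b^\top(bb^\top)^{-1}b$, the orthogonal projection onto the range of $b^\top$. Let $\eta=b^\top(bb^\top)^{-1}(a-r\mathbf 1)$. If $W$ acquires a drift $y\in\mathbb R^k$, the drift in (1) becomes
$$g_u(x,y):=M(u,x)+N(u,x)\cdot y=g(x,y)-\tfrac12|b^\top u-\eta-\Pi y|^2,\tag{3}$$
where
$$g(x,y)=\tfrac12|\eta+\Pi y|^2+r-\alpha+\tfrac12|\beta|^2-\beta\cdot y .$$
So $g$ is the best growth rate available under the drift $y$.

Fix $\lambda<1$ and $f\in C^2$. Put $u=u_{\lambda,f}$ and $h_f=\lambda N(u,x)+\sigma^\top\nabla f$. The definition of $u$ says exactly that $b^\top u=\eta+\Pi h_f$. Consequently
$$h_f=(\mathrm{Id}-\lambda\Pi)^{-1}\bigl(\sigma^\top\nabla f+\lambda(\eta-\beta)\bigr),\qquad g_u=g-\tfrac12|\Pi(y-h_f)|^2 .\tag{4}$$
Now $H(\lambda,f)=\mathcal Lf+\lambda M(u,x)+\frac12|h_f|^2$. Substitute $\frac12|h_f|^2=y\cdot h_f-\frac12|y|^2+\frac12|y-h_f|^2$ and use (4). For every $y$ we get
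$$H(\lambda,f)=\mathcal Lf+(\sigma y)\cdot\nabla f+\lambda g(x,y)-\tfrac12|y|^2+D_f(x,y),\tag{5}$$
where
$$D_f=\tfrac12|y-h_f|^2-\tfrac\lambda2|\Pi(y-h_f)|^2\ \ge\ \tfrac12\min(1,1-\lambda)\,|y-h_f|^2 .$$

The following lemma lets us integrate (5) without any growth condition on $f$.

**Lemma 3.** Let $h$ be stable and $f\in C^2$. Suppose that, for some $\delta>0$, the function $\mathcal L^hf+\delta|\sigma^\top\nabla f|^2$ is bounded above by an $m_h$-integrable function. Then $\int\mathcal L^hf\,dm_h\ge0$.

*Proof.* Run the diffusion generated by $\mathcal L^h$, and let $\xi$ be the local martingale part of $f(X)$. Then
$$f(X_t)-f(X_0)=\int_0^t(\mathcal L^hf+\delta|\sigma^\top\nabla f|^2)(X_s)\,ds+\xi_t-\delta\langle\xi\rangle_t .$$
Divide by $t$. The left side tends to $0$ in probability, since the law of $X_t$ converges. By (E) and (M), $\int(\mathcal L^hf+\delta|\sigma^\top\nabla f|^2)\,dm_h\ge0$. The same holds for every smaller $\delta$. Let $\delta\downarrow0$ and use monotone convergence. ∎

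## 3. The penalised Bellman equation

**Lemma 4.** Fix $\lambda<1$. For each $\varepsilon\in(0,1]$ there are $f_\varepsilon\in C^2$ and $\Lambda_\varepsilon\in\mathbb R$ with
$$H(\lambda,f_\varepsilon)=\Lambda_\varepsilon+\varepsilon|x|^4,\qquad f_\varepsilon\le-|x|^2 .$$
If $\Lambda_0:=\liminf_{\varepsilon\to0}\Lambda_\varepsilon<\infty$, then $H(\lambda,f)\equiv\Lambda_0$ for some $f\in C^2$.

*Proof.* By (4), and (5) with $y=0$,
$$H(\lambda,f)=\tfrac12\operatorname{tr}(A\nabla^2f)+\tfrac12\nabla f\cdot S_2\nabla f+S_1\cdot\nabla f+S_0 .$$
The coefficients are $C^1$. The matrix $S_2=\sigma(\mathrm{Id}-\lambda\Pi)^{-1}\sigma^\top$ is bounded and uniformly positive definite. Also $|S_1|\le C(1+|x|)$ and $|S_0|\le C(1+|x|^2)$. For $j\ge2$, mollify the four coefficients at scale $1/j$ and call the resulting operator $H_j$. These bounds, and local $C^1$ bounds, hold uniformly in $j$.

*Step 1: a discounted problem.* We have $H_j(-|x|^4)\ge c|x|^6-C\ge|x|^4-K$, with $K$ independent of $j$. So $-|x|^4-jK$ is a subsolution of
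$$H_j(w)=w/j+\varepsilon|x|^4\quad\text{in }\{|x|<j\}.\tag{6}$$
A large constant is a supersolution. Let $w_j$ be the solution given by (D).

The function $w_j+|x|^2$ is at least $-jK$ at the origin and less than $-jK$ on the boundary. So it attains its maximum at an interior point $x_j$. Write this maximum as $j\ell_j$; then $\ell_j\ge-K$. At $x_j$ we have $H_j(w_j)\le H_j(-|x|^2)$, and hence
$$\ell_j+\varepsilon|x_j|^4\le C(1+|x_j|^2).$$
Thus, for fixed $\varepsilon$, the sequences $x_j$ and $\ell_j$ are bounded. Also $w_j/j\le\ell_j$.

*Step 2: a gradient bound.* We claim that if $\ell_j\le\Lambda$ and $j>2\rho$, then
$$|\nabla w_j|\le C(\rho,\Lambda)\quad\text{on }\{|x|\le\rho\},\tag{7}$$
with a constant independent of $j$ and $\varepsilon$.

Omit the subscript $j$, and write (6) as $\frac12\operatorname{tr}(A\nabla^2w)+\Psi(x,\nabla w)=w/j$. Put
$$z=1+|\nabla w|^2,\qquad \mathcal D=\tfrac12\operatorname{tr}(A\nabla^2)+\Psi_p(x,\nabla w)\cdot\nabla .$$
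On $\{|x|\le2\rho\}$ we have $\Psi\ge cz-C$, $|\Psi_x|\le Cz$ and $|\Psi_p|\le Cz^{1/2}$. Since $w/j\le\Lambda$, the equation gives $|\nabla^2w|\ge cz-C$. Differentiate the equation, take the scalar product with $2\nabla w$, and discard the term $2|\nabla w|^2/j\ge0$. This gives
$$\mathcal Dz\ge c|\nabla^2w|^2-Cz^{1/2}|\nabla^2w|-Cz^{3/2}\ge cz^2-Cz^{3/2}.$$
Let $\zeta=4\rho^2-|x|^2$. The maximum of $\zeta^2z$ over $\{|x|\le2\rho\}$ is attained in the interior. There $\zeta\nabla z=-2z\nabla\zeta$, and
$$0\ge\mathcal D(\zeta^2z)=\zeta^2\mathcal Dz+z\,\mathcal D(\zeta^2)+2\zeta\nabla\zeta\cdot A\nabla z\ge z\,(c\zeta^2z-C\zeta z^{1/2}-C).$$
Hence $\zeta^2z\le C$, which proves (7).

*Step 3: two limits.* The functions $w_j-j\ell_j$ are at most $-|x|^2$, with equality at $x_j$. By (7), they and their gradients are locally bounded, uniformly in $j$. The $W^{2,p}$ estimate and then the Schauder estimate bound them in $C^{2,1/2}_{\rm loc}$. So along a subsequence $w_j-j\ell_j\to f_\varepsilon$ in $C^2_{\rm loc}$ and $\ell_j\to\Lambda_\varepsilon\ge-K$. Then $w_j/j\to\Lambda_\varepsilon$ locally uniformly, and (6) gives the first assertion.

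The function $f_\varepsilon$ inherits (7) for any $\Lambda>\Lambda_\varepsilon$. So the same compactness argument applies to $f_\varepsilon-f_\varepsilon(0)$, along a sequence $\varepsilon\to0$ with $\Lambda_\varepsilon\to\Lambda_0$. This gives the second assertion. ∎

## 4. Duality

Call a stable $h$ *admissible* if $\int(|x|^2+|h|^2)\,dm_h<\infty$. Let $\mu_h$ be the law of $(x,h(x))$ under $m_h$. Let $\mathcal M$ be the set of finite convex combinations of the measures $\mu_h$ with $h$ admissible. For $\mu\in\mathcal M$ and a locally bounded Borel function $u(x)$, put
$$I(\mu)=\int\tfrac12|y|^2d\mu,\qquad G(\mu)=\int g\,d\mu,\qquad G_u(\mu)=\int g_u\,d\mu\in[-\infty,\infty).$$
These are the cost of the tilt, the best growth rate under it, and the growth rate of $u$ under it.

By (A3), replacing each $h$ by $h+s\nu$ does not change $\mathcal L^h$. It turns $\mu$ into a measure $\mu^s\in\mathcal M$ with
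$$G(\mu^s)=G(\mu)+s,\qquad G_u(\mu^s)=G_u(\mu)+s,\qquad \sqrt{I(\mu^s)}\le\sqrt{I(\mu)}+C|s| .\tag{8}$$

Suppose $h$ is bounded and $x\cdot\sigma h\le0$. Then $\mathcal L^h|x|^2\le C-c|x|^2$ by (A2). So $h$ is stable, and Lemma 3 gives
$$\int|x|^2dm_h\le C,\quad\text{with $C$ independent of }h.\tag{9}$$
In particular $h=0$ is admissible. Write $\mu_0$ for its measure, and put $q_0=G(\mu_0)$.

**Proposition 5.** For all real $\lambda$ and $q$,
$$F(\lambda)=\sup_{\mu\in\mathcal M}\bigl(\lambda G(\mu)-I(\mu)\bigr),\qquad J_q=\inf\{I(\mu):\mu\in\mathcal M,\ G(\mu)=q\}.$$
The function $J$ is finite and continuous, and $\hat\lambda$ exists. If $\lambda<1$ and $F(\lambda)<\infty$, then $H(\lambda,f)\equiv F(\lambda)$ has a $C^2$ solution. Finally, for $\lambda<1$, $f\in C^2$ and $\mu\in\mathcal M$,
$$\lambda G(\mu)-I(\mu)+\int D_f\,d\mu\le\sup_xH(\lambda,f).\tag{10}$$

*Proof.* Put $\Phi(\lambda)=\sup_\mu(\lambda G(\mu)-I(\mu))$.

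*Proof of (10).* We may assume that $\mu=\mu_h$ and that the right side is finite. By (4),
$$|\sigma^\top\nabla f|^2\le C(1+|x|^2+|y|^2+D_f).\tag{11}$$
Take $y=h(x)$ in (5) and (11). Together they verify the hypothesis of Lemma 3 for small $\delta$. Integrating (5) against $m_h$ then gives (10). In particular $\Phi\le F$ on $(-\infty,1)$.

*The case $\lambda<1$.* Take $f_\varepsilon$ from Lemma 4 and put $h=h_{f_\varepsilon}$. By (5),
$$\mathcal L^h(-f_\varepsilon)=\lambda g(x,h)-\tfrac12|h|^2-\Lambda_\varepsilon-\varepsilon|x|^4\le C_\varepsilon-c(|x|^2+|h|^2).$$
The inequality holds because $\lambda g-\frac12|y|^2\le C(1+|x|^2)-c|y|^2$ when $\lambda<1$. Thus $-f_\varepsilon$ is a Lyapunov function, and $h$ is stable.

By (11), Lemma 3 applies to $-f_\varepsilon$. It shows that $h$ is admissible and that
$$\Lambda_\varepsilon\le\lambda G(\mu_h)-I(\mu_h)\le\Phi(\lambda).$$
If $\Phi(\lambda)<\infty$, Lemma 4 now gives $f$ with $H(\lambda,f)\equiv\Lambda_0\le\Phi(\lambda)$. Then $F(\lambda)\le\Lambda_0\le\Phi(\lambda)\le F(\lambda)$. So $F(\lambda)=\Phi(\lambda)$, and $f$ solves the Bellman equation. If $\Phi(\lambda)=\infty$, then $F(\lambda)=\infty$ as well.

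*The case $\lambda=1$.* The function $\Phi$ is convex and lower semicontinuous, and $\Phi(0)=0$. Hence $\Phi(1)=\Phi(1-)=F(1)$.

*The case $\lambda>1$.* Let $e(x)$ be the normalised first column of $b(x)^\top$, with its sign chosen so that $x\cdot\sigma e\le0$. Take $h=Ke$ with $K>0$. By (9), $h$ is admissible, $I(\mu_h)=K^2/2$ and $G(\mu_h)\ge K^2/2-C(1+K)$. Letting $K\to\infty$ gives $\Phi(\lambda)=\infty$.

*The formula for $J$.* The function $q\mapsto\inf\{I(\mu):G(\mu)=q\}$ is nonnegative and convex. It is finite by (8). So it is continuous and has a subgradient at each point. Its convex conjugate is $\Phi=F$. It therefore equals $J$, and its subgradients at $q$ are the maximisers $\hat\lambda$. ∎

In particular $F(0)=0$ and $F(\lambda)\ge\lambda q_0$. Hence $\lambda q-F(\lambda)\le0$ whenever $\lambda(q-q_0)\le0$, and therefore
$$J^{\rm s}_q=J_{\min(q,q_0)},\qquad J^{\rm o}_q=J_{\max(q,q_0)}.\tag{12}$$

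## 5. The lower bounds

We realise a convex combination by using its tilts one after another. Let $\mu=\sum_i\tau_i\mu_{h_i}\in\mathcal M$, with all $\tau_i>0$. For an integer $T\ge1$, split $[0,T)$ into consecutive intervals of lengths $\tau_iT$, and extend the last interval to infinity. On the $i$-th interval put $y^T_s=h_i(X_s)$. Define the portfolio $\pi^{\mu,T}$ by
$$b(X_s)^\top\pi^{\mu,T}_s=\eta(X_s)+\Pi(X_s)\,y^T_s .$$

**Lemma 6.** We have $\underline R(E_t)\ge-I(\mu)$ in each of the following cases.

1. $E_t=\{L^\pi_t<q\}$, where $\pi$ is any portfolio and $G(\mu)<q$.
2. $E_t=\{L^u_t>q\}$, where $u$ is locally bounded and Borel, and $G_u(\mu)>q$.
3. $E_t=\{L_t^{\pi^{\mu,\lfloor t\rfloor}}>q\}$, where $G(\mu)>q$.

*Proof.* Put $y=y^{\lfloor t\rfloor}$ and $\pi^\circ=\pi^{\mu,\lfloor t\rfloor}$. Define
$$\frac{d\mathbf Q_t}{d\mathbf P}=\exp\Bigl(\int_0^ty_s\cdot dW_s-\frac12\int_0^t|y_s|^2ds\Bigr).$$
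This is a probability measure. Indeed, stop at the exit time from a ball and apply Girsanov's theorem. The $\mathbf Q_t$-mass of the paths that stay in the ball until time $t$ equals their probability under the concatenated $\mathcal L^{h_i}$-diffusions. This tends to $1$ as the ball grows, since those diffusions do not explode.

Under $\mathbf Q_t$, on $[0,t]$, the process $\widetilde W=W-\int y\,ds$ is a Wiener process and $X$ is that concatenation. By (E) and induction on $i$, the law of $X$ at the start of the $i$-th interval converges in total variation as $t\to\infty$. So the ergodic theorem applies on each interval. For locally bounded, $\mu$-integrable $\phi$ we get
$$\frac1t\int_0^t\phi(X_s,y_s)\,ds\to\int\phi\,d\mu\quad\text{in }\mathbf Q_t\text{-probability}.\tag{13}$$

Next, $\ln(d\mathbf Q_t/d\mathbf P)=\frac12\int_0^t|y_s|^2ds+\int_0^ty_s\cdot d\widetilde W_s$, and
$$tL^\pi_t=\int_0^tg_{\pi_s}(X_s,y_s)\,ds+\int_0^tN(\pi_s,X_s)\cdot d\widetilde W_s .$$
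If $G_u(\mu)>-\infty$, then $u\in L^2(\mu)$ by (3). So for such $u$, (13) and (M) give, in $\mathbf Q_t$-probability,
$$\frac1t\ln\frac{d\mathbf Q_t}{d\mathbf P}\to I(\mu),\qquad L^{\pi^\circ}_t\to G(\mu),\qquad L^u_t\to G_u(\mu).$$
For an arbitrary portfolio $\pi$, (3) gives
$$t(L^\pi_t-L^{\pi^\circ}_t)=\xi_t-\tfrac12\langle\xi\rangle_t,\qquad \xi=\int b^\top(\pi-\pi^\circ)\cdot d\widetilde W .$$
By (M), $\mathbf Q_t(L_t^\pi\ge L_t^{\pi^\circ}+\delta)\le e^{-\delta t}$ for every $\delta>0$.

Thus $\mathbf Q_t(E_t)\to1$ in all three cases. Finally,
$$\mathbf P(E_t)\ge e^{-t(I(\mu)+\delta)}\,\mathbf Q_t\Bigl(E_t\cap\Bigl\{\frac{d\mathbf Q_t}{d\mathbf P}\le e^{t(I(\mu)+\delta)}\Bigr\}\Bigr),$$
and the last factor tends to $1$. Let $\delta\downarrow0$. ∎

**Proof of Theorem 1(a).** By Lemma 6(1) and Proposition 5, $\underline R(L^\pi_t<q)\ge-J_z$ for every $z<q$. Let $z\uparrow\min(q,q_0)$ and use (12). ∎

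**Proof of Theorem 1(c).** It suffices to find $\mu_j\in\mathcal M$, $j\ge1$, with
$$\liminf_jG_{\hat u}(\mu_j)\ge q,\qquad\limsup_jI(\mu_j)\le J_q^{\rm o}.$$
Indeed, by (8), for $s>0$ and large $j$ we can apply Lemma 6(2) to $\mu_j^s$. We then let $j\to\infty$ and $s\downarrow0$.

Suppose $0\le\hat\lambda<1$, so that $J^{\rm o}_q=J_q=\hat\lambda q-F(\hat\lambda)$. Choose $\mu_j$ with $G(\mu_j)=q$ and $I(\mu_j)\to J_q$. By (4) and (10),
$$0\le q-G_{\hat u}(\mu_j)\le C\int D_{\hat f}\,d\mu_j\le C\bigl(I(\mu_j)-J_q\bigr)\to0 .$$

Suppose $\hat\lambda<0$. By (4), $\hat\lambda g_{\hat u}\le\hat\lambda g+D_{\hat f}$. So (10) gives
$$\hat\lambda G_{\hat u}(\mu_0)\le F(\hat\lambda)=\hat\lambda q-J_q\le\hat\lambda q .$$
Thus $G_{\hat u}(\mu_0)\ge q$. Since $I(\mu_0)=0$, we can take $\mu_j=\mu_0$. ∎

## 6. The upper bounds

For $f\in C^2$, Itô's formula shows that
$$\exp\Bigl(\lambda tL^\pi_t+f(X_t)-f(X_0)-\int_0^t\overline H(\lambda,f,\pi_s)(X_s)\,ds\Bigr)$$
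is a positive local martingale starting at $1$. Suppose that $f$ is bounded below, that $\mathbf Ee^{f(X_0)}<\infty$, and that $\overline H(\lambda,f,\pi_s)(X_s)\le\Lambda$ for all $s$. Then
$$\mathbf Ee^{\lambda tL^\pi_t}\le Ce^{\Lambda t}.\tag{14}$$

To arrange these conditions we use $V=\kappa|x|^2$, with $\kappa\in(0,\gamma]$ sufficiently small. By (A2), for every $\lambda$ and every bounded function $u$,
$$\overline H(\lambda,V,u)\to-\infty\quad\text{and}\quad\overline H(\lambda,-V,u)\to+\infty\qquad\text{as }|x|\to\infty.\tag{15}$$

**Proof of Theorem 1(b).** Let $0\le\lambda<1$ with $F(\lambda)<\infty$, and let $H(\lambda,f)\equiv F(\lambda)$. Then $\overline H(\lambda,f,u)\le F(\lambda)$ for all $u$.

We first show that $f+V$ is bounded below. Consider the linear elliptic operator
$$\mathcal A=\mathcal L-\lambda(\sigma\beta)\cdot\nabla+\lambda M(0,x)+\tfrac12\lambda^2|\beta|^2-F(\lambda).$$
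It satisfies $\mathcal Ae^\varphi=e^\varphi(\overline H(\lambda,\varphi,0)-F(\lambda))$. So $\mathcal Ae^f\le0$ everywhere. By (15), $\mathcal Ae^V<0<\mathcal Ae^{-V}$ outside a closed ball $B$.

For $\delta>0$, the function $(e^{-V}-\delta e^V)e^{-f}$ is negative for large $|x|$. Suppose it had a positive maximum $s$ at a point $x_0\notin B$. Then $\chi=se^f-e^{-V}+\delta e^V$ would be nonnegative and vanish at $x_0$. This forces $\mathcal A\chi(x_0)\ge0$, contradicting the three inequalities above. Letting $\delta\downarrow0$, we obtain $e^{-V-f}\le\max_Be^{-V-f}$, as claimed.

This holds for arbitrarily small $\kappa$. Hence $\tilde f=(1-\varepsilon)f+\varepsilon V$ is bounded below for every $\varepsilon\in(0,1)$. The function $\overline H$ is convex in $(\lambda,f)$, and $\overline H(0,V,u)\le C$ does not depend on $u$. Therefore
$$\overline H\bigl((1-\varepsilon)\lambda,\tilde f,u\bigr)\le(1-\varepsilon)F(\lambda)+C\varepsilon\quad\text{for all }u .$$
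Since $X_0$ is bounded, (14) applies. Markov's inequality and $\varepsilon\downarrow0$ give $\overline R(L^\pi_t\ge q)\le F(\lambda)-\lambda q$. Now optimise over $\lambda\in[0,1)$, recalling that $F(1)=F(1-)$. ∎

**Proof of Theorem 1(d).** If $\hat\lambda\ge0$, the concave function $\lambda q-F(\lambda)$ is nondecreasing on $(-\infty,0]$, so $J^{\rm s}_q=0$.

If $\hat\lambda<0$, then $J_q^{\rm s}=\hat\lambda q-F(\hat\lambda)$. By Markov's inequality and (2), it suffices to prove that every bounded Borel $u$ satisfies
$$\limsup_{t\to\infty}\tfrac1t\ln\mathbf Ee^{\hat\lambda tL^u_t}\le\inf_{f\in C^2}\sup_x\overline H(\hat\lambda,f,u).\tag{16}$$

Write $\overline H(f)=\overline H(\hat\lambda,f,u)$, and suppose $\overline H(f)\le\Lambda$. We replace $f$ by a smooth minimum or maximum of $f$ and a translate of $V$. For $s=\pm1$ and $\varepsilon>0$, put
$$f^{(s)}=s\ln(e^{sf}+\varepsilon e^{sV}),\qquad\omega=\frac{\varepsilon e^{sV}}{e^{sf}+\varepsilon e^{sV}} .$$
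Differentiation gives
$$\overline H(f^{(s)})=(1-\omega)\overline H(f)+\omega\overline H(V)-\tfrac{1-s}2\,\omega(1-\omega)\,|\sigma^\top\nabla(f-V)|^2 .$$
By (15), $\overline H(V)\le\Lambda$ outside a ball. On that ball, $\overline H(V)$ is bounded and $\omega\to0$ uniformly as $\varepsilon\to0$. So, given $\delta>0$, we have $\overline H(f^{(s)})\le\Lambda+\delta$ for small $\varepsilon$.

Apply this operation with $s=-1$, and then apply it to the result with $s=1$. We get $\tilde f\in C^2$ with
$$-C\le\tilde f\le V+C,\qquad\overline H(\tilde f)\le\Lambda+2\delta .$$
By (A2), (14) applies to $\tilde f$. Letting $\delta\downarrow0$ proves (16). ∎

This completes the proof of Theorem 1.

## 7. The endpoint $\hat\lambda=1$

**Proof of Theorem 2(i).** Take $n=l=1$, $k=3$, $X_0=0$ and
$$b=(1,0,0),\quad\sigma=(1,1,0),\quad\beta=(1,1,1)^\top,\quad\theta(x)=-x,\quad a=r=0,\quad\alpha(x)=\tfrac32-x .$$
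All assumptions of [P] hold. Both quantities in its condition (N) equal $1$. For $\lambda<1$ we have $H(\lambda,f)=f''+\breve H(x;\lambda,f')$, where
$$\breve H(x;\lambda,p)=\frac{2-\lambda}{2(1-\lambda)}(p-\lambda)^2-x(p-\lambda)+\frac{\lambda^2}2 .$$
The choice $f=\lambda x$ gives $F(\lambda)\le\lambda^2/2$. The constant tilt $h=(0,0,-\lambda)^\top$ has $G=\lambda$ and $I=\lambda^2/2$, so equality holds by Proposition 5. Hence, for $q\ge1$, we have $\hat\lambda=1$ and $J^{\rm o}_q=q-\frac12$.

When $\hat\lambda=1$, [P] prescribes $\hat u=(bb^\top)^{-1}b(\beta+\hat v)$. Here $\hat v$ is continuous, takes values in the range of $b^\top$, and satisfies $|\hat v|^2/2=q-d$. The number $d$ is the left derivative at $\lambda=1$ of
$$\breve F(\lambda,m)=\inf_{p(\cdot)}\int\bigl(\breve H(x;\lambda,p(x))\,m(x)-p(x)\,m'(x)\bigr)\,dx$$
for a certain probability density $m$. Whatever $m$ is, the choice $p\equiv\lambda$ gives $\breve F(\lambda,m)\le\lambda^2/2$. Equality holds at $\lambda=1$, since $\breve H(x;1,p)=\infty$ unless $p=1$. So $d\ge1$, and $\hat u$ is a constant with $|\hat u-1|\le\sqrt{2(q-1)}$.

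Now $\int_0^tX_s\,ds=W_t^1+W_t^2-X_t$. So for a constant portfolio $u$, (1) becomes
$$tL_t^u=uW^1_t-W^3_t-X_t-u^2t/2 .$$
This is Gaussian, with mean $-u^2t/2$ and variance $(1+u^2)t+O(1)$. Therefore
$$-\lim_{t\to\infty}\frac1t\ln\mathbf P(L_t^u>q)=\frac{(q+u^2/2)^2}{2(1+u^2)}=J^{\rm o}_q+\frac{(q-1-u^2/2)^2}{2(1+u^2)} .$$
If $1\le q<9/8$, then $\hat u>1/2$, so $\hat u^2/2>q-1$ and the last term is positive. Thus every portfolio allowed by the prescription violates the bound. For example, at $q=1$ the prescription is $\hat u\equiv1$. Its decay rate is $9/16$, whereas $J_1^{\rm o}=1/2$. ∎

The argument in [P] breaks where it uses $\overline H(1,f,\hat u)=H(1,f)$ for all $f$. That identity holds only where $H(1,f)$ is finite.

**Proof of Theorem 2(ii).** We first check that a countable convex combination $\sum_jp_jZ^j$ of wealth processes is a wealth process. Put
$$\Delta_t=\exp\Bigl(-\int_0^t(r+\tfrac12|\eta|^2)(X_s)\,ds-\int_0^t\eta(X_s)\cdot dW_s\Bigr).$$
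Then $d(\Delta Z)=\Delta Z\,(b^\top\pi-\eta)\cdot dW$. So a positive process $Z$ is the wealth of a portfolio if and only if $\Delta Z=1+\int\phi\cdot dW$ with $\phi=\Pi(X)\phi$.

A block $\sum_{i<j\le i'}p_j\Delta Z^j$ is a nonnegative continuous local martingale starting from at most $\sum_{j>i}p_j$. By the maximal inequality, it tends to $0$ uniformly in probability as $i\to\infty$. Hence its quadratic variation also tends to $0$ in probability. The integrands of the partial sums are therefore Cauchy in $L^2[0,t]$, in probability, for every $t$. Their limit gives the required representation of the sum.

By Proposition 5, we can choose $\mu_1,\mu_2,\ldots\in\mathcal M$ such that $\inf\{I(\mu_j):G(\mu_j)=z\}=J_z$ for every rational $z$. For all integers $j,T\ge1$, place the fraction $2^{-j}/(T(T+1))$ of the initial wealth in $\pi^{\mu_j,T}$. Let $\pi^*$ be the resulting portfolio. For each fixed $j$,
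$$L^{\pi^*}_t\ge L_t^{\pi^{\mu_j,\lfloor t\rfloor}}-O(t^{-1}\ln t).$$
If $G(\mu_j)>q$, apply Lemma 6(3) with a threshold strictly between $q$ and $G(\mu_j)$. This gives $\underline R(L_t^{\pi^*}>q)\ge-I(\mu_j)$. Hence $\underline R(L_t^{\pi^*}>q)\ge-J_z$ for every rational $z>q$. Let $z\downarrow\max(q,q_0)$ and use (12). ∎
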